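\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}\,}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\newcommand{\Rot}{\mathrm{Rot}}
\newcommand{\bo}{\bar\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the parametric Furstenberg Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorodetski and Kleptsyn described the almost sure growth of a monotone,
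non-uniformly hyperbolic family of random products of $\SL$ matrices. The upper
Lyapunov exponent takes its Furstenberg value at every parameter. The lower one
vanishes on a dense $G_\delta$ set, yet it differs from the Furstenberg value only
on a set of Hausdorff dimension zero. We give a short proof of this theorem in its
original generality. The proof rests on two differential inequalities for the polar
coordinates of an iterated vector, and its only input from the theory of random
matrices is Furstenberg's theorem at a fixed parameter.
\end{abstract}

\maketitle

\section{Introduction}

Many questions in dynamics, probability and the spectral theory of disordered media
come down to the growth of a product of independent random matrices. The norm of such
a product has an almost sure exponential rate \cite{FK}, and Furstenberg \cite{F}
found general conditions under which this rate is positive. We use his theorem in the
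following standard form; see \cite[Part A, Chapters II and III]{BL} or
\cite[Chapter 4]{BQ}.

\begin{theorem}\label{t.F}
Let $X_1,X_2,\dots$ be independent random matrices with a common, compactly
supported law on $\SL$. Suppose that the support lies in no compact subgroup and
preserves no finite nonempty set of lines in $\R^2$. Then there is $\lambda_F>0$ such
that $\frac1n\log\|X_n\cdots X_1\|\to\lambda_F$ almost surely and in $L^1$, and
\[
\frac1n\,\E\log|X_n\cdots X_1u|\to\lambda_F
\quad\text{uniformly over unit vectors } u\in\R^2 .
\]
\end{theorem}

If the matrices depend on a parameter, then so does the null set in this theorem, and
it says nothing about all parameters at once. Gorodetski and Kleptsyn \cite{GK}
determined what happens for monotone families. Our aim is to give a much shorter proof
of their result.

\subsection{Two examples}

The following families, both taken from \cite{GK}, are the ones to keep in mind.

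\smallskip
{\bf Example 1.} A random matrix $A(\omega)$ is followed by the rotation through an
angle $a$, so that the factors are $\Rot_aA(\omega)$.

\smallskip
{\bf Example 2.} The factors are products of two consecutive transfer matrices
$\left(\begin{smallmatrix}E-V(n)&-1\\ 1&0\end{smallmatrix}\right)$ of the Anderson
model, and the parameter is $a=-E$.

\smallskip
In both cases the image of every vector turns counterclockwise as $a$ grows. Both
families are also analytic in $a$, but only one derivative is assumed below.

\subsection{The parametric theorem}

Let $(\Omega,\mu)$ be a probability space and $J\subset\R$ a compact interval. All
intervals in this paper have positive length. Let $F_a(\omega)\in\SL$ be measurable in
$\omega\in\Omega$ for each $a\in J$, and let $\mu_a$ be its law. For
$\bo=(\omega_1,\omega_2,\dots)$, distributed according to $\Prob=\mu^{\N}$, put
\[
T_{n,a}=T_{n,a,\bo}=F_a(\omega_n)\cdots F_a(\omega_1).
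\]

\begin{defi}
A subset of $\SL$ is \emph{uniformly hyperbolic} if, for some $\eta>1$ and all
$l\ge1$, every product of $l$ of its elements has norm greater than $\eta^l$.
\end{defi}

The hypotheses are those of \cite{GK}.
\begin{itemize}
\item[(A1)] {\bf (Furstenberg condition)} Each $\mu_a$, $a\in J$, satisfies the
hypotheses of Theorem~\ref{t.F}. Its exponent is denoted by $\lambda_F(a)$.
\item[(A2)] {\bf ($C^1$-boundedness)} Each map $a\mapsto F_a(\omega)$ is $C^1$, and
$\|F_a(\omega)\|\le M$, $\|\partial_aF_a(\omega)\|\le M$ for a constant $M\ge 1$.
\item[(A3)] {\bf (Non-uniform hyperbolicity)} There is no $a\in J$ for which
$\supp\mu_a$ is uniformly hyperbolic.
\item[(A4)] {\bf (Monotonicity)} For a constant $\delta>0$, the inequality
$\partial_a\arg(F_a(\omega)v)\ge\delta$ holds for all $a$, $\omega$ and $v\ne0$.
\end{itemize}

\begin{remark}
In \cite{GK}, condition (A3) is phrased for the set $\{F_a(\omega)\}_{\omega\in\Omega}$.
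It has to be understood modulo null subsets of $\Omega$, which is what passing to
$\supp\mu_a$ does. Otherwise one could fulfil it, without changing the random
products, by adding to $\Omega$ a point of measure zero at which $F_a=\Rot_a$.
\end{remark}

\begin{theorem}[{Gorodetski and Kleptsyn \cite{GK}}]\label{t.main}
Assume {\rm (A1)--(A4)}. Then almost every $\bo$ has the following three properties.
\begin{itemize}
\item {\bf (Regular upper limit)}
$\limsup_{n\to\infty}\frac1n\log\|T_{n,a}\|=\lambda_F(a)>0$ for all $a\in J$.
\item {\bf ($G_\delta$-vanishing)} The parameters with
$\liminf_{n\to\infty}\frac1n\log\|T_{n,a}\|=0$ form a dense $G_\delta$ set
$S_0\subset J$.
\item {\bf (Hausdorff dimension)} The parameters with
$\liminf_{n\to\infty}\frac1n\log\|T_{n,a}\|<\lambda_F(a)$ form a set $S_e\subset J$ of
Hausdorff dimension zero.
\end{itemize}
\end{theorem}

\begin{remark}
The proof in \cite{GK} goes through a detailed description of finite products. It
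uses large deviations for norms and for the rotation number, contraction on average on
the projective line, a classification of short parameter intervals into three types, a
bisection procedure that locates full turns, and cancellation lemmas. The
non-stationary version \cite{GK2} follows the same plan. None of these steps is needed
here. On the other hand, we prove only Theorem~\ref{t.main}: the limiting distribution
of exceptional parameters and the localization theorem, which \cite{GK} also obtains
from that description, are not recovered.
\end{remark}

\begin{remark}
For Schr\"odinger cocycles the subject goes back to work of Goldsheid and to Craig and
Simon \cite{CS}. Goldsheid and Sodin \cite[Theorems 2, 4 and 5]{GS} give an account of
this history and prove sharper forms of all three claims, also for matrix-valued
potentials; see \cite{S} for the optimality of their Hausdorff gauge. Their arguments
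use holomorphic dependence on the energy and the spectral theory of the underlying
operator. Neither is available under (A2).
\end{remark}

\subsection{Two auxiliary theorems}

The first and third claims of Theorem~\ref{t.main} come from a statement on finite
products. Its hypothesis is a bound on negative moments over a closed interval
$I\subset J$: for some $\gamma>0$, $s\in(0,1]$ and $C>0$,
\begin{equation}\label{e.moment}
\E|T_{n,a}u|^{-2s}\le Ce^{-2s\gamma n}
\qquad\text{for all } a\in I,\ n\ge0,\ |u|=1 .
\end{equation}
Given $n$, cut $I$ into $N=\lceil e^{\sqrt n}\rceil$ closed intervals of equal length,
called \emph{cells}.

\begin{theorem}\label{t.finite}
Assume {\rm (A2)}, {\rm (A4)} and \eqref{e.moment}. Almost surely, for all large $n$
there is a family $\cE_n$ of exceptional cells with the following properties.
\begin{itemize}
\item[\bf I] {\bf (Quantity)} $\#\cE_n\le C_1n^2$, where $C_1=C_1(M,\delta,J)$.
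\item[\bf II] {\bf (Growth in typical cells)} On every cell outside $\cE_n$,
\[
\log\|T_{n,a}\|\ge\gamma n-n^{2/3}-1 .
\]
\item[\bf III] {\bf (Later growth in exceptional cells)} On every cell in $\cE_n$,
\[
\log\|T_{n+n^2,a}\|\ge\gamma n^2-n^{2/3}-1-n\log M .
\]
\end{itemize}
\end{theorem}

The second claim comes from a statement with no randomness in it. Call a sequence of
$C^1$ maps $A_1,A_2,\ldots\colon J\to\SL$ \emph{admissible} if its terms obey the
bounds in (A2) and (A4), and write $T_n(a)=A_n(a)\cdots A_1(a)$.

\begin{theorem}\label{t.det}
Suppose that an admissible sequence satisfies $\|T_n(a)\|\ge n$ for all $n\ge n_0$ and
all $a$ in an interval $I\subset J$. Then $I$ contains an open interval such that, for
each of its points $b$, there are $c>0$ and $\eta>1$ with
\begin{equation}\label{e.uh}
\|A_m(b)\cdots A_{k+1}(b)\|\ge c\,\eta^{m-k}\qquad\text{for all } m>k\ge1 .
\end{equation}
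\end{theorem}

\begin{remark}
Several ingredients are borrowed. From \cite{GK} we take the subexponentially fine
grid, the idea of counting bad cells by the total rotation of a vector, and the proof
of the upper bound. Negative moments go back to Le Page \cite{LP}, and were used to
exclude resonances in \cite{CKM}. Showing that two independent blocks are never bad at
the same parameter is the usual elimination of double resonances \cite{vDK,JZ}, and
the resulting alternative between two lengths is modelled on \cite[Theorem 5]{GS}.
Combining Baire's theorem with the convergence of the most contracted directions, as
in Lemma~\ref{l.vector}, is the method of \cite[Theorem 2]{GS}. Lemma~\ref{l.cone} is
a form of Johnson's theorem \cite{J}, proved with nested cones; compare
\cite[Proposition C.1]{ABD}. The steps that make the proof short, and that we have not
seen elsewhere, are the inequalities \eqref{e.riccati} and \eqref{e.sigma}.
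\end{remark}

\subsection{Structure of the paper}

Section~\ref{s.upper} derives the upper bound and \eqref{e.moment} from
Theorem~\ref{t.F}. Section~\ref{s.proof} deduces Theorem~\ref{t.main} from the two
auxiliary theorems, which are proved in Sections~\ref{s.finite} and~\ref{s.det}. We
use throughout that $\|A^{-1}\|=\|A\|\ge1$ for $A\in\SL$. In particular, each factor
multiplies the length of a vector by a number in $[M^{-1},M]$.

\section{Upper bound and negative moments}\label{s.upper}

\begin{prop}\label{p.local}
Let $b\in J$ and $0<\eps<\lambda_F(b)$. There is a closed interval $I$, which is a
neighborhood of $b$ in $J$, such that:
\begin{itemize}
\item[(i)] almost surely, $\limsup_n\frac1n\log\|T_{n,a}\|\le\lambda_F(b)+\eps$ for
all $a\in I$;
\item[(ii)] \eqref{e.moment} holds with $\gamma=\lambda_F(b)-\eps$ and some $s$, $C$;
\item[(iii)] $|\lambda_F(a)-\lambda_F(b)|\le\eps$ for all $a\in I$.
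\end{itemize}
\end{prop}

\begin{proof}
Write $\lambda=\lambda_F(b)$. By Theorem~\ref{t.F}, there is $L$ such that
$\frac1L\E\log\|T_{L,b}\|$ and all the numbers $\frac1L\E\log|T_{L,b}u|$, $|u|=1$, are
within $\eps/4$ of $\lambda$. By (A2), $\log\|T_{L,a}\|$ and $\log|T_{L,a}u|$ are
Lipschitz in $a$, uniformly in $\bo$ and $u$. So if $I$ is small enough, then
\[
\E\max_{a\in I}\log\|T_{L,a}\|\le L(\lambda+\eps),\qquad
\E\log|T_{L,a}u|\ge L(\lambda-\eps/2)\quad(a\in I,\ |u|=1).
\]
Cut $T_{n,a}$ into blocks of length $L$ and a remainder of norm at most $M^L$. The
first inequality and the strong law of large numbers give (i).

The variable $\log|T_{L,a}u|$ is bounded in absolute value by $L\log M$, and
$e^{-x}\le1-x+x^2$ for $|x|\le1$. Hence, for a small $s>0$ independent of $a$ and $u$,
\[
\E|T_{L,a}u|^{-2s}\le1-2sL(\lambda-\eps/2)+(2sL\log M)^2\le e^{-2sL(\lambda-\eps)} .
\]
Apply this to each block, conditionally on the preceding ones. The remainder costs a
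constant factor, and (ii) follows. Finally, (i) gives $\lambda_F(a)\le\lambda+\eps$,
while (ii) and Jensen's inequality give $\lambda_F(a)\ge\lambda-\eps$.
\end{proof}

\section{Proof of the parametric theorem}\label{s.proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
For each $j\in\N$, cover $J$ by finitely many intervals given by
Proposition~\ref{p.local} with $\eps\le1/j$. Almost surely, part (i) of that
proposition and the conclusion of Theorem~\ref{t.finite} hold on all of these countably
many intervals. Let $I$ be one of them, with its $b$, $\eps$ and
$\gamma=\lambda_F(b)-\eps$.

\smallskip
{\bf Regular upper limit.} For each $a\in I$ and each large $n$, either {\bf II} or
{\bf III} applies. So $\limsup_n\frac1n\log\|T_{n,a}\|\ge\gamma$. By (i) and (iii),
this upper limit is within $2\eps\le2/j$ of $\lambda_F(a)$. As $j$ is arbitrary, the
first claim follows.

\smallskip
{\bf Hausdorff dimension.} Let $S(I)$ be the set of $a\in I$ with
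$\liminf_n\frac1n\log\|T_{n,a}\|<\gamma$. By {\bf II}, each point of $S(I)$ lies in a
cell of $\cE_n$ for infinitely many $n$. By {\bf I}, for every $d>0$ the
$d$-dimensional Hausdorff measure of $S(I)$ is at most
\[
\lim_{m\to\infty}\sum_{n\ge m}C_1n^2\bigl(|I|e^{-\sqrt n}\bigr)^d=0 .
\]
Since $\gamma\ge\lambda_F(a)-2/j$ on $I$, the countably many sets $S(I)$ cover $S_e$.
Hence $\dim_HS_e=0$.

\smallskip
{\bf $G_\delta$-vanishing.} The set
$S_0=\bigcap_{n,j}\bigcup_{m\ge n}\{a:\log\|T_{m,a}\|<m/j\}$ is a $G_\delta$. It
contains the intersection of the open sets
\[
W_n=\{a\in J:\ \|T_{m,a}\|<m\ \text{ for some } m\ge n\}.
\]
By Baire's theorem, it suffices to show that almost surely every $W_n$ is dense.

Almost surely, for every rational $b\in J$, every finite word in the matrices of
$\supp\mu_b$ is approximated arbitrarily well by blocks
$(F_b(\omega_{k+1}),\dots,F_b(\omega_m))$ with $k\ge1$. Indeed, disjoint blocks of
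length $l$ are independent, so they visit infinitely often each set of positive
measure in a countable base of $\SL^l$. Fix such an $\bo$, and suppose that some $W_n$
misses an interval. Theorem~\ref{t.det}, applied to $A_k(a)=F_a(\omega_k)$, gives
\eqref{e.uh} at a rational $b$. Therefore every product $P$ of $l$ matrices from
$\supp\mu_b$ has $\|P\|\ge c\eta^l$. Applying this to the powers of $P$, we get
$\|P\|^i\ge c\eta^{li}$ for all $i$, and so $\|P\|\ge\eta^l$. This contradicts (A3).
\end{proof}

\section{Finite products}\label{s.finite}

Here we prove Theorem~\ref{t.finite}. The sensitivity of a product to the parameter
will be measured by a single function $R_n(a)$. Its integral is $O(n^2)$ and its
reciprocal is Lipschitz, so it is large on few cells. At a given parameter it is large
only with small probability. Two independent blocks are therefore unlikely to have a
bad cell in common.

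\subsection{Polar coordinates}\label{ss.polar}

Consider an admissible sequence. Put $\ee(x)=(\cos x,\sin x)$ and write
\[
A_k(a)\ee(x)=e^{g_k(a,x)}\,\ee(f_k(a,x)),
\]
where $f_k$ and $g_k$ are $C^1$ on $J\times\R$. The map $f_k(a,\cdot)$ is an increasing
diffeomorphism of $\R$ that commutes with the translation by $\pi$. From $\det A_k=1$,
(A4) and (A2) we get
\begin{equation}\label{e.basic}
\partial_xf_k=e^{-2g_k},\qquad \delta\le\partial_af_k\le M^2,\qquad
|\partial_ag_k|,\ |\partial_xg_k|\le M^2 .
\end{equation}
Fix a unit vector $v=\ee(\theta_0)$. Then $T_n(a)v=r_n(a)\,\ee(\theta_n(a))$, where
$r_0=1$ and
\begin{equation}\label{e.rec}
\theta_n=f_n(a,\theta_{n-1}),\qquad \log r_n=\log r_{n-1}+g_n(a,\theta_{n-1}).
\end{equation}
Primes will denote derivatives in $a$. The first recursion gives
$r_n^2\theta_n'=r_n^2\,\partial_af_n+r_{n-1}^2\theta_{n-1}'$. Summing, we obtain the
classical estimate for the derivative of a Pr\"ufer angle:
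\begin{equation}\label{e.prufer}
\delta\sum_{k=1}^n\frac{r_k^2}{r_n^2}\le\theta_n'\le M^2\sum_{k=1}^n\frac{r_k^2}{r_n^2}.
\end{equation}
In particular, $\theta_n'\ge\delta$ for $n\ge1$. The map $f_k(a,\cdot)$ lengthens any
interval by at most $\pi$, and changing $a$ moves its values by at most $M^2|J|$. By
induction, the increment of $\theta_n$ over $J$ satisfies
\begin{equation}\label{e.wind}
\int_J\theta_n'\,da\le C_0n,\qquad C_0=\pi+M^2|J| .
\end{equation}

\subsection{Distortion control}

Set $K=8M^4$ and
\[
R_n(a)=\sum_{1\le k\le m\le n}\frac{r_k(a)^2}{r_m(a)^2}\ \ge\ n .
\]
Say that an interval $[b,b+h]\subset J$ is \emph{critical} for the block
$A_1,\dots,A_n$ if $R_n(b)\ge1/(2Kh)$.

\begin{lemma}\label{l.cells}
If $[b,b+h]$ is not critical, then $|\log r_n(a)-\log r_n(b)|\le1$ on it. Among
intervals with disjoint interiors, at most $C_1n^2$ are critical, where
$C_1=3KC_0/\delta$.
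\end{lemma}

\begin{proof}
By \eqref{e.prufer}, $\delta R_n\le\sum_{m=1}^n\theta_m'\le M^2R_n$. So \eqref{e.wind}
gives $\int_JR_n\,da\le C_0n^2/\delta$. By \eqref{e.rec} and \eqref{e.basic}, for every
$m\le n$,
\[
|(\log r_m)'|\le M^2\sum_{k=1}^m(1+\theta_{k-1}')\le M^2(n+M^2R_n)\le\tfrac14KR_n .
\]
Each term of $R_n$ therefore has logarithmic derivative at most $KR_n$ in absolute
value. Hence $|R_n'|\le KR_n^2$, that is,
\begin{equation}\label{e.riccati}
\bigl|(1/R_n)'\bigr|\le K .
\end{equation}
If $[b,b+h]$ is not critical, then $1/R_n>Kh$ on all of it, so $|(\log r_n)'|\le1/h$
there. If it is critical, then $1/R_n\le3Kh$ on all of it, so it contributes at least
$1/(3K)$ to $\int_JR_n\,da$.
\end{proof}

\subsection{Two independent blocks}

\begin{proof}[Proof of Theorem~\ref{t.finite}]
Let $A_k(a)=F_a(\omega_k)$ and $v=(1,0)$. The cells have length
$h\le|I|e^{-\sqrt n}$. Let $\cE_n$ be the family of cells that are critical for
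$A_1,\dots,A_n$. Let $\tilde\cE_n$ be the family of those that are critical for
$A_{n+1},\dots,A_{n+n^2}$, where this second block is also applied to $v$; denote the
length of the resulting vector by $\tilde r(a)$. Property {\bf I} holds by
Lemma~\ref{l.cells}.

Fix $b\in I$. For $k\le m$, the ratio $r_m(b)/r_k(b)$ is the length of the image under
$A_m(b)\cdots A_{k+1}(b)$ of a unit vector independent of these matrices. So
$\E(r_k(b)/r_m(b))^{2s}\le C$ by \eqref{e.moment}. Since $s\le1$, it follows that
$\E R_l(b)^s\le Cl^2$ for every $l$. Take $l=n^2$. By Markov's inequality, any given
cell belongs to $\tilde\cE_n$ with probability at most $Cn^4(2Kh)^s$. The families
$\cE_n$ and $\tilde\cE_n$ are independent, and $\#\cE_n\le C_1n^2$. Thus
\[
\Prob\bigl(\cE_n\cap\tilde\cE_n\ne\varnothing\bigr)\le C_1n^2\cdot Cn^4(2Kh)^s
=O\bigl(n^6e^{-s\sqrt n}\bigr).
\]
Again by \eqref{e.moment} and Markov's inequality, the bounds
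\begin{equation}\label{e.grid}
\log r_n(b)\ge\gamma n-n^{2/3},\qquad \log\tilde r(b)\ge\gamma n^2-n^{2/3}
\end{equation}
hold at the left endpoints $b$ of all cells, except with probability at most
$2CNe^{-2sn^{2/3}}$.

Both probabilities are summable in $n$. By the Borel--Cantelli lemma, almost surely for
all large $n$ the two families are disjoint and \eqref{e.grid} holds at all left
endpoints. On a cell outside $\cE_n$, Lemma~\ref{l.cells} and the first bound in
\eqref{e.grid} give {\bf II}. A cell in $\cE_n$ is not in $\tilde\cE_n$, so on it
$\log\tilde r(a)\ge\gamma n^2-n^{2/3}-1$ in the same way. Since
$\tilde r(a)\le\|T_{n+n^2,a}T_{n,a}^{-1}\|\le M^n\|T_{n+n^2,a}\|$, this gives {\bf III}.
\end{proof}

\section{From growth on an interval to uniform hyperbolicity}\label{s.det}

Here we prove Theorem~\ref{t.det}, in the notation of Section~\ref{ss.polar}. There are
three steps. Growth of the norms gives growth of one vector on a smaller interval. The
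images of such a vector turn by at most $\pi$ as the parameter crosses that interval.
The arcs that they sweep out are then strictly nested cones for the dynamics.

\subsection{Choice of the vector}

\begin{lemma}\label{l.vector}
Under the hypothesis of Theorem~\ref{t.det}, there are a unit vector $v$, an interval
$[a_1,a_2]\subset I$ and $n_1$ such that $|T_n(a)v|\ge n/2$ for all $a\in[a_1,a_2]$ and
$n\ge n_1$.
\end{lemma}

\begin{proof}
Take an integer $n_1\ge\max(n_0,3M)$. For $n\ge n_1$ and $a\in I$, let $\xi_n(a)$ be the
line most contracted by $T_n(a)$. It is continuous in $a$, since $\|T_n(a)\|>1$.
Measuring angles between lines in $[0,\pi/2]$, we have
\begin{equation}\label{e.svd}
|T_nu|\ge\|T_n\|\sin\angle(u,\xi_n)\qquad\text{for } |u|=1 .
\end{equation}
A unit vector $u\in\xi_n$ has $|T_{n+1}u|\le M/\|T_n\|$. So \eqref{e.svd}, applied to
$T_{n+1}$, gives $\sin\angle(\xi_n,\xi_{n+1})\le M/(n(n+1))$. Summing, we get
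$\angle(\xi_{n_1},\xi_n)\le\pi M/(2n_1)\le\pi/6$ for all $n\ge n_1$. Choose $[a_1,a_2]$
on which $\xi_{n_1}$ stays within $\pi/6$ of a fixed line, and take $v$ orthogonal to
that line. Then $\angle(v,\xi_n)\ge\pi/6$ on $[a_1,a_2]$, and \eqref{e.svd} completes
the proof.
\end{proof}

\subsection{Bounded rotation}

From now on, $r_n$ and $\theta_n$ refer to the vector $v$ of Lemma~\ref{l.vector}.

\begin{lemma}\label{l.turn}
For every $k$, we have $\theta_k(a_2)-\theta_k(a_1)\le\pi$.
\end{lemma}

\begin{proof}
Take $n>\max(k,n_1)$. Let $B(a)=A_n(a)\cdots A_{k+1}(a)$, and let
$\Phi(a,\cdot)=f_n(a,\cdot)\circ\dots\circ f_{k+1}(a,\cdot)$ be its action on angles.
By \eqref{e.basic}, $\partial_x\Phi=|B\ee(x)|^{-2}$ and $\partial_a\Phi\ge0$. Define a
$C^1$ function $\sigma$ by
\[
\Phi(a,\sigma(a))=\theta_n(a)+\pi/2 .
\]
As $\Phi(a,\cdot)$ sends $\theta_k$ to $\theta_n$ and $\theta_k+\pi$ to $\theta_n+\pi$,
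we have $\theta_k<\sigma<\theta_k+\pi$. The vectors $B\ee(\sigma)$ and $B\ee(\theta_k)$
are orthogonal and $B$ preserves area, so the product of their lengths is at most $1$.
Hence $|B\ee(\sigma)|\le r_k/r_n$. Differentiating the definition of $\sigma$, we get
\begin{equation}\label{e.sigma}
\sigma'=|B\ee(\sigma)|^2\bigl(\theta_n'-\partial_a\Phi(a,\sigma)\bigr)
\le\frac{r_k^2}{r_n^2}\,\theta_n' .
\end{equation}
On $[a_1,a_2]$ we have $r_k\le M^k$ and $r_n\ge n/2$. So, by \eqref{e.wind},
\[
\theta_k(a_2)-\theta_k(a_1)\le\pi+\sigma(a_2)-\sigma(a_1)
\le\pi+\frac{4M^{2k}}{n^2}\cdot C_0n .
\]
Now let $n\to\infty$.
\end{proof}

\subsection{Nested cones}

\begin{lemma}\label{l.cone}
Let $t>0$ and $[b-t,b+t]\subset J$. If $\theta_k(b+t)-\theta_k(b-t)\le\pi$ for all $k$,
then \eqref{e.uh} holds at $b$ with $c=\delta t/M$ and $\eta=\sqrt{1+\delta^2t^2}$.
\end{lemma}

\begin{proof}
For $k\ge1$, put
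\[
\alpha_k=\theta_k(b+t)-\theta_k(b),\qquad \beta_k=\theta_k(b)-\theta_k(b-t),\qquad
H_k=\cot\alpha_k+\cot\beta_k .
\]
We have $\alpha_k,\beta_k\ge\delta t$ and $\alpha_k+\beta_k\le\pi$. Hence
$0\le H_k\le2/(\delta t)$.

Let $p=r_{k+1}(b)/r_k(b)$. Take the positively oriented orthonormal bases that begin
with $\ee(\theta_k(b))$ in the source and with $\ee(\theta_{k+1}(b))$ in the target. In
these bases $A_{k+1}(b)$ has the form
$\left(\begin{smallmatrix}p&q\\0&1/p\end{smallmatrix}\right)$. Thus $f_{k+1}(b,\cdot)$
maps $[\theta_k(b)-\beta_k,\theta_k(b)+\alpha_k]$ onto
$[\theta_{k+1}(b)-\hat\beta,\theta_{k+1}(b)+\hat\alpha]$, where
$\hat\alpha,\hat\beta>0$ and
\[
\cot\hat\alpha=p^2\cot\alpha_k+pq,\qquad \cot\hat\beta=p^2\cot\beta_k-pq .
\]
Since $\partial_af_{k+1}\ge\delta$, we have $\alpha_{k+1}\ge\hat\alpha+\delta t$ and
$\beta_{k+1}\ge\hat\beta+\delta t$. The derivative of $\cot$ is at most $-1$ on
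$(0,\pi)$, and so
\[
p^2H_k=\cot\hat\alpha+\cot\hat\beta\ge H_{k+1}+2\delta t\ge\eta^2H_{k+1}.
\]
The first inequality also shows that $H_k\ge2\delta t/M^2$. Multiplying over
consecutive indices, we obtain
\[
\|A_m(b)\cdots A_{k+1}(b)\|^2\ge\frac{r_m(b)^2}{r_k(b)^2}
\ge\eta^{2(m-k)}\frac{H_m}{H_k}\ge c^2\eta^{2(m-k)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.det}]
Take $v$ and $[a_1,a_2]$ from Lemma~\ref{l.vector}. The functions $\theta_k$ are
nondecreasing, so by Lemma~\ref{l.turn} the hypothesis of Lemma~\ref{l.cone} holds at
every $b\in(a_1,a_2)$, with $t=\min(b-a_1,a_2-b)$.
\end{proof}

This completes the proof of Theorem~\ref{t.main}.

\begin{remark}
The proof of $G_\delta$-vanishing does not use (A1), and it gives more than was
claimed. In Theorem~\ref{t.det} the lower bound $n$ may be replaced by $1/p_n$, for any
positive sequence with $\sum p_n^2<\infty$. Indeed, Lemma~\ref{l.vector} needs only
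$p_n\to0$ and $\sum p_np_{n+1}<\infty$, and Lemma~\ref{l.turn} needs only
$\liminf np_n^2=0$. Applying this to the sequences $jp_n$, $j\in\N$, we see that almost
surely $\liminf_np_n\|T_{n,a}\|=0$ on a residual subset of $J$. For Schr\"odinger
cocycles this is \cite[Theorem 2(b)]{GS}.
\end{remark}

\end{document}
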